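\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Gap}{\operatorname{Gap}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title{AltGDA Has a Sharp Stepsize Threshold for\\ $O(1/T)$ Ergodic Convergence in Bilinear Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Projected alternating gradient descent--ascent (AltGDA) was recently shown to have an $O(1/T)$ ergodic rate in matrix games, provided that the stepsize is smaller than an equilibrium-dependent quantity that can be arbitrarily close to zero. We remove this dependence, allow arbitrary compact convex strategy sets, and find the exact range of admissible stepsizes. If the payoff matrix has norm at most $L$ and the joint strategy set has diameter $D$, then every stepsize $\eta<\sqrt2/L$ gives an averaged duality gap of at most $8D^2/(\eta T\sqrt{2-\eta^2L^2})$. We also determine the worst-case gap, up to absolute constants, for every stepsize and every horizon. It is of order $T^{-2/3}$ at $\eta=\sqrt2/L$. For each larger stepsize the averages can fail to approach equilibrium, even in a matrix game. The upper bounds combine projection inequalities over all time lags through an explicit Fourier multiplier. We show that the finite-memory linear matrix inequality proposed earlier for this problem is never exactly feasible.
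\end{abstract}

\section{Introduction}\label{sec:intro}

Many practical solvers for zero-sum games let the two players update in turn. The most basic method of this kind is alternating gradient descent--ascent (AltGDA), in which each player takes one projected gradient step against the other's latest strategy. Without constraints, AltGDA conserves a quadratic energy and has bounded regret \citep{bailey}. With constraints, a projection can inject energy, and the convergence of the averages depends on whether these injections accumulate.

\citet{source} proved that they do not accumulate in matrix games when the stepsize is small enough. Their bound on the averaged duality gap is $15/(2\eta T)$ for $\eta\le\delta/(2\sqrt2L)$. Here $L$ bounds the spectral norm of the payoff matrix, and $\delta\in(0,1]$ is the smallest positive probability or normalized payoff slack of a strictly complementary equilibrium. The best guarantee this provides is $15\sqrt2\,L/(\delta T)$. The number $\delta$ is at most the reciprocal of the support size, it can be arbitrarily small already in $2\times2$ games, and it is defined through the solution that one is trying to compute. For general convex sets, the same paper gives a rate conditional on the feasibility of a linear matrix inequality (LMI). We ask for which stepsizes, chosen from $L$ alone, AltGDA has an $O(1/T)$ rate in every bilinear game.

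\paragraph{Contributions.} We answer this question in three parts.
\begin{itemize}
\item \textbf{An $O(1/T)$ rate on all compact convex sets for $\eta L<\sqrt2$ (Section~\ref{sec:main}, Appendix~\ref{app:main}).} The bound involves only $\eta$, $L$ and the diameter. In matrix games, $\eta=1/(2L)$ gives a gap of at most $11L/T$.
\item \textbf{Matching bounds for every stepsize and horizon (Section~\ref{sec:sharp}, Appendix~\ref{app:sharp}).} The worst-case rate is $\Theta(1/T)$ for $\eta L<\sqrt2$, $\Theta(T^{-2/3})$ for $\eta L=\sqrt2$, and $\Theta(1)$ for $\eta L>\sqrt2$. One formula describes the transition between these regimes. The failure above $\sqrt2$ occurs on simplices too.
\item \textbf{Infeasibility of the finite-memory Lyapunov LMI (Section~\ref{sec:lmi}, Appendix~\ref{app:lmi}).} The LMI of \citet{source} has no exact solution for any history length or stepsize. Our rate therefore cannot be obtained from their conditional theorem.
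\end{itemize}

\section{Related Work}

\paragraph{AltGDA with and without constraints.}
In unconstrained bilinear games, the iterates of AltGDA stay bounded when $\eta L<2$ \citep{bailey}. On simplices, \citet{nanfirst} proved an $O(1/T)$ rate when there is an interior equilibrium, proved a local rate in general, and reduced the problem to the summability of a projection residual. They also gave numerical evidence from performance estimation for such a rate on compact convex sets. \citet{source} established the summability in all matrix games under the stepsize restriction above. That theorem is the closest earlier result.

\paragraph{Other alternating methods.}
For alternating mirror descent with smooth Legendre regularizers, the rates $O(T^{-2/3})$ of \citet{wibisono} and $O(T^{-4/5})$ of \citet{katona} were improved to $O(\log T/T)$ by \citet{nankroer}, with a stepsize of order $1/\log T$. Their assumptions exclude Euclidean projections. Rates of order $1/T$ are known for alternating methods with modified update rules, including variants of Hedge \citep{tao,zhang} and of predictive regret matching \citep{nguyen}. AltGDA is also the primal--dual method of \citet{cp} with extrapolation parameter $\theta=0$. The analysis of small $\theta>0$ by \citet{upadhyaya} has a stepsize range that vanishes as $\theta\to0$.

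\paragraph{Multipliers and cyclic counterexamples.}
Adding convexity inequalities over many time lags and checking the sum in the frequency domain is the multiplier method of \citet{oshea}, \citet{zf} and \citet{wb}. It was applied to optimization algorithms by \citet{lessard} and to strongly monotone games by \citet{iqcgames}. We use this method and construct the multiplier that AltGDA requires, which has to vanish on a whole band of frequencies. Our lower bounds prescribe a trajectory and then fit an instance to it by convex interpolation \citep{taylor}. Periodic counterexamples have been built in this way for feedback systems \citep{seiler,kharitenko} and for the heavy-ball method \citep{goujaud}. \citet{hernanz} uses decaying spirals for the latter.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Bilinear games.}
Let $\X\subseteq\R^n$ and $\Y\subseteq\R^m$ be nonempty, compact and convex, and let $A\in\R^{m\times n}$ satisfy $\norm A\le L$. Norms are Euclidean for vectors and spectral for matrices. We study $\min_{x\in\X}\max_{y\in\Y}y^\top Ax$ and measure accuracy by
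\[
\Gap(\tilde x,\tilde y)=\max_{x\in\X,\,y\in\Y}\bigl(y^\top A\tilde x-\tilde y^\top Ax\bigr).
\]
The minimax theorem provides a saddle point $(x^\star,y^\star)$, that is, a pair with zero gap. We write $D_\X,D_\Y$ for the diameters of the two sets and put $D^2=D_\X^2+D_\Y^2$. In a \emph{matrix game} both sets are probability simplices, so $D^2\le4$.

\paragraph{Alternating GDA.}
Given $(x^0,y^0)\in\X\times\Y$ and $\eta>0$, the method is
\begin{equation}\tag{AltGDA}
x^{t+1}=\Pi_\X(x^t-\eta A^\top y^t),\qquad y^{t+1}=\Pi_\Y(y^t+\eta Ax^{t+1}),
\end{equation}
where $\Pi$ is Euclidean projection. Its averages are $\bar x^T=\frac1T\sum_{t=1}^Tx^t$ and $\bar y^T=\frac1T\sum_{t=1}^Ty^t$. Throughout, $q=\eta L$ is the normalized stepsize.

\paragraph{Worst-case gap.}
Let $\G_T(q)$ be the least constant such that
\[
\Gap(\bar x^T,\bar y^T)\le \G_T(q)\,D^2/\eta
\]
for all dimensions, sets, initializations, matrices and stepsizes with $\eta\norm A\le q$. It is nondecreasing in $q$. We write $a_+=\max\{a,0\}$.

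\section{Main Theorem and its Proof}\label{sec:main}

\subsection{Main theorem and discussion}

\begin{theorem}\label{thm:main}
Run AltGDA from any initialization, and let $T\ge1$.
\begin{enumerate}
\item[(a)] For arbitrary compact convex sets and $0<\eta<\sqrt2/L$,
\[
\Gap(\bar x^T,\bar y^T)\le\frac{8D^2}{\eta T\sqrt{2-\eta^2L^2}}.
\]
\item[(b)] For matrix games and $0<\eta\le1/(2L)$,
\[
\Gap(\bar x^T,\bar y^T)\le\frac{2+3q+8q^2}{\eta T}\le\frac{11}{2\eta T}.
\]
\end{enumerate}
\end{theorem}

Appendix~\ref{app:main} contains the proof. The theorem improves Theorem~1 of \citet{source} in three ways.
\begin{itemize}
\item \emph{No dependence on the equilibrium.} Neither the stepsize nor the bound involves $\delta$. Since $\delta/(2\sqrt2)<1/2$, part (b) contains the earlier theorem, with a smaller constant.
\item \emph{No restriction to simplices.} Part (a) covers, for example, sequence-form polytopes, balls and spectrahedra. The choice $\eta=1/L$ gives $8LD^2/T$.
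\item \emph{The whole stepsize range.} Both the strict inequality $\eta L<\sqrt2$ and the order of the factor $(2-\eta^2L^2)^{-1/2}$ are optimal, by Theorem~\ref{thm:sharp} below.
\end{itemize}

\subsection{Proof sketch of Theorem~\ref{thm:main}}

\paragraph{Interleave the players.}
List the iterates $x^0,y^0,x^1,y^1,\dots$, centered at a saddle point, as one sequence $z_0,z_1,z_2,\dots$. Then $z_{k+1}=z_{k-1}+Kz_k-\nu_k$, where $K$ is skew-symmetric, $\norm K\le q$, and $\nu_k$ accounts for the projection and the centering. The quantity $\eta T\Gap(\bar x^T,\bar y^T)$ is at most $P+O(D^2)$, where $P=\sum_k\ip{\nu_k}{z_{k+1}}$.

\paragraph{Compare all lags.}
Let $s(l)$ be the correlation between $\nu_k$ and $z_{k+l}$ over the horizon. Up to boundary terms of order $D^2$, we have $s(1)=P$, and the projection inequalities give $s(l)\le P$ for every odd $l$, positive or negative. It is therefore enough to prove an inequality
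\begin{equation}\label{eq:goal}
\tau s(1)-\sum\nolimits_jc_js(l_j)\le0\qquad\text{with } l_j\text{ odd},\quad c_j\ge0,\quad \sum\nolimits_jc_j<\tau.
\end{equation}

\paragraph{Construct a multiplier.}
By Parseval's identity, \eqref{eq:goal} holds if $g(\omega)=\tau\sin\omega-\sum_jc_j\sin(l_j\omega)$ has the sign of $\sin\omega$ and vanishes wherever $2|\sin\omega|\le q$. Any function with such coefficients is positive at $\pi/4$, which explains the threshold $2\sin(\pi/4)=\sqrt2$. The function $\operatorname{Im}\bigl(e^{\ii\omega}\sqrt{1+e^{-4\ii\omega}}\bigr)$ has all the required properties at $q=\sqrt2$, except that $\sum_jc_j=\tau$. Convolving it with a narrow triangular kernel preserves the signs of the coefficients and creates a margin $\tau-\sum_jc_j$ of order $\sqrt{2-q^2}$.

\section{Behavior at and Beyond the Threshold}\label{sec:sharp}

The next theorem gives the worst case of AltGDA for all parameter values. We use the convention $0^{-1/2}=\infty$.

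\begin{theorem}\label{thm:sharp}
There are absolute constants $c,C>0$ such that, for every $q>0$ and every $T\ge1$,
\[
c\,H_T(q)\le\G_T(q)\le C\,H_T(q),\qquad
H_T(q):=\frac{\min\{|\sqrt2-q|^{-1/2},\,T^{1/3}\}}{T}+(q-\sqrt2)_+ .
\]
In particular, $\G_T(q)=O(1/T)$ if and only if $q<\sqrt2$, and $\G_T(\sqrt2)=\Theta(T^{-2/3})$.
\end{theorem}

The lower bound uses polytopes that may depend on $q$ and $T$. Restricting the strategy sets to simplices does not move the threshold.

\begin{theorem}\label{thm:simplex}
For every $q>\sqrt2$ there are a matrix game, a stepsize with $\eta\norm A\le q$, and an initialization such that $\inf_{T\ge1}\Gap(\bar x^T,\bar y^T)>0$.
\end{theorem}

Thus the averaged gap tends to zero in every matrix game with $\norm A\le L$, from every initialization, exactly when $\eta\le\sqrt2/L$. Both theorems are proved in Appendix~\ref{app:sharp}.

\section{Finite-Memory Lyapunov Certificates}\label{sec:lmi}

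\citet[Section~5 and Appendix~B]{source} search for a quadratic Lyapunov function on a window of iterates whose length is set by a parameter $h$. Their Theorem~2 derives an $O(1/T)$ rate on compact convex sets from an exactly feasible point of an LMI. For $2\le h\le5$ they report points that are feasible up to solver tolerance.

\begin{proposition}\label{prop:lmi}
For every $h\ge0$ and every $\eta>0$, that LMI is infeasible.
\end{proposition}

A feasible point would yield a nonzero trigonometric polynomial that vanishes on an interval (Appendix~\ref{app:lmi}). The same obstruction is the reason that the sum in \eqref{eq:goal} is infinite. The proposition concerns exact feasibility, so it does not conflict with the reported approximate solutions.

\section{Conclusion}

AltGDA has a worst-case $O(1/T)$ ergodic rate over bilinear games on compact convex sets precisely when $\eta L<\sqrt2$, and Theorem~\ref{thm:sharp} gives the order of its worst-case gap for every stepsize and horizon. We have not optimized the absolute constants. At the single value $\eta L=\sqrt2$, we do not know whether the rate $O(T^{-2/3})$ improves on simplices, or for a fixed game with a game-dependent constant.

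\appendix
\begin{center}{\Large Appendices}\end{center}

\section{Full Proof of the Main Theorem}\label{app:main}

Sections~\ref{app:setting}--\ref{app:multiplier} hold for every $q>0$. They are used again for Theorem~\ref{thm:sharp}.

\subsection{Setting and notation}\label{app:setting}

Fix a saddle point $(x^\star,y^\star)$ and put $N=2T+1$. In $\R^n\times\R^m$, define
\[
z_{2t}=(x^t-x^\star,0),\qquad z_{2t+1}=(0,y^t-y^\star),\qquad K(u_x,u_y)=\eta(-A^\top u_y,\,Au_x).
\]
Then $K^\top=-K$ and $\norm K\le q$, and $K$ exchanges the two \emph{blocks} $\R^n\times\{0\}$ and $\{0\}\times\R^m$. The set $\mathcal C=\X\times\Y-(x^\star,y^\star)$ contains $0$ and every $z_k$. If it contains $(u_x,u_y)$, it also contains $(u_x,0)$ and $(0,u_y)$. By the saddle-point property, the linear function
\[
f(u)=\eta\bigl((y^\star)^\top Au_x-u_y^\top Ax^\star\bigr)
\]
is nonnegative on $\mathcal C$. For $1\le k\le N-1$, put
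\[
\nu_k=Kz_k+z_{k-1}-z_{k+1},\qquad h_k=\ip{\nu_k}{z_{k+1}}-f(z_{k+1}).
\]
The quantity to be bounded is
\[
P:=\sum_{k=1}^{N-1}\ip{\nu_k}{z_{k+1}}=\sum_{k=1}^{N-1}h_k+\sum_{k=2}^Nf(z_k).
\]

\begin{lemma}[Projection inequality]\label{lem:proj}
If $u\in\mathcal C$ lies in the block of $z_{k+1}$, then $\ip{\nu_k}{u}\le h_k+f(u)$. In particular, $h_k\ge0$.
\end{lemma}

\begin{proof}
By definition,
\begin{align*}
\nu_{2t+1}&=\bigl([x^t-\eta A^\top y^t-x^{t+1}]+\eta A^\top y^\star,\ 0\bigr),\\
\nu_{2t+2}&=\bigl(0,\ [y^t+\eta Ax^{t+1}-y^{t+1}]-\eta Ax^\star\bigr).
\end{align*}
The bracketed vectors are normal to $\X$ at $x^{t+1}$ and to $\Y$ at $y^{t+1}$. Hence $\ip{\nu_k}{u-z_{k+1}}\le f(u-z_{k+1})$, which is the first claim. The second is the case $u=0$.
\end{proof}

\begin{lemma}[Reduction to $P$]\label{lem:gap}
$\eta T\Gap(\bar x^T,\bar y^T)\le P+(1+q/2)D^2$.
\end{lemma}

\begin{proof}
Let $(x,y)\in\X\times\Y$ and $u=(x-x^\star,y-y^\star)$. Expanding around the saddle point gives
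\[
\eta\sum_{t=1}^T\bigl(y^\top Ax^t-(y^t)^\top Ax\bigr)=\sum_{k=2}^N\bigl(\ip{Kz_k}{u}+f(z_k)\bigr)-Tf(u).
\]
The definition of $\nu_k$ gives
\[
\sum_{k=2}^NKz_k=\sum_{k=1}^{N-1}\nu_k+(z_N+z_{N-1}-z_1-z_0)+K(z_N-z_1).
\]
Take the inner product with $u$. Lemma~\ref{lem:proj}, applied $T$ times to each block of $u$, bounds the first term by $\sum_kh_k+Tf(u)$. The second term is at most $D^2$, and the third is at most $qD_\X D_\Y\le qD^2/2$. Maximize over $(x,y)$.
\end{proof}

\subsection{Correlations at all lags}

For a finitely supported sequence $w=(w_k)_{k\in\Z}$ in $\R^n\times\R^m$, define
\[
(\N w)_k=Kw_k+w_{k-1}-w_{k+1},\qquad s_w(l)=\sum_{k\in\Z}\ip{(\N w)_k}{w_{k+l}},\qquad \hat w(\omega)=\sum_{k\in\Z}w_ke^{-\ii k\omega}.
\]

\begin{lemma}[Fourier representation]\label{lem:fourier}
There is a continuous real function $\rho_w$ such that, for every integer $l$,
\[
s_w(l)=\frac1{2\pi}\int_{-\pi}^{\pi}\sin(l\omega)\rho_w(\omega)\,d\omega,\qquad
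\bigl|\rho_w(\omega)+2\sin\omega\,\norm{\hat w(\omega)}^2\bigr|\le q\norm{\hat w(\omega)}^2 .
\]
\end{lemma}

\begin{proof}
The matrix $J=-\ii K$ is Hermitian with $\norm J\le q$, and $\widehat{\N w}=\ii(J-2\sin\omega)\hat w$. Put $\rho_w=\hat w^*(J-2\sin\omega)\hat w$, which is real and satisfies the inequality. Parseval's identity gives $s_w(l)=\frac1{2\pi}\int-\ii e^{\ii l\omega}\rho_w\,d\omega$. Take real parts.
\end{proof}

From now on, let $w_k=z_k$ for $1\le k\le N$ and $w_k=0$ otherwise, and write $s=s_w$. The errors in the next lemma do not grow with the lag.

\begin{lemma}[Lag one is almost maximal]\label{lem:lags}
We have $s(1)\ge P-D^2$. For odd $l$,
\[
s(l)\le P+D^2/4\quad\text{if }l>0,\qquad s(l)\le P+(2+q)D^2\quad\text{if }l<0.
\]
\end{lemma}

\begin{proof}
The vector $(\N w)_k$ equals $\nu_k$ for $2\le k\le N-1$. At $k=0,1,N,N+1$ it equals $-z_1$, $\nu_1-z_0$, $Kz_N+z_{N-1}$ and $z_N$, respectively, and elsewhere it is zero. Therefore
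\begin{equation}\label{eq:boundary}
s(l)=\sum_{k=1}^{N-1}\ip{\nu_k}{w_{k+l}}-\bigl[\ip{z_1}{w_l}+\ip{z_0}{w_{l+1}}\bigr]+\bigl[\ip{Kz_N+z_{N-1}}{w_{N+l}}+\ip{z_N}{w_{N+l+1}}\bigr].
\end{equation}
The first bracket vanishes for $l<0$ and the second for $l>0$. In particular, $s(1)=P-\norm{z_1}^2-\ip{z_0}{z_2}\ge P-D^2$.

Let $l$ be odd. By Lemma~\ref{lem:proj}, each term of the sum with $2\le k+l\le N$ is at most $h_k+f(z_{k+l})$. All $h_k$ and $f(z_j)$ are nonnegative and each occurs at most once, so these terms total at most $P$.

For $l>0$ the sum has no other nonzero term. The inequality $-\ip ab\le\norm{a-b}^2/4$ bounds the contribution of the first bracket by $(D_\Y^2+D_\X^2)/4$.

For $l<0$ the sum has at most one more nonzero term, namely $\ip{\nu_{1-l}}{z_1}\le(qD_\X+D_\Y)D_\Y$. The second bracket is at most $(qD_\Y+D_\X)D_\X+D_\Y^2$. Together these are at most $(2+q)D^2$.
\end{proof}

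\subsection{The multiplier}\label{app:multiplier}

Let $l_j=(-1)^{j-1}(4j-1)$ for $j\ge1$. These lags are $3,-7,11,-15,\dots$, and each satisfies $\sin(l_j\pi/4)=1/\sqrt2$.

\begin{lemma}[Multiplier]\label{lem:mult}
For each $\eps\in(0,\pi/4]$ there are $\tau\in[0,1]$ and $c_j\ge0$ such that $g(\omega)=\tau\sin\omega-\sum_{j\ge1}c_j\sin(l_j\omega)$ has the following properties.
\begin{enumerate}
\item[(i)] $g\ge0$ on $[0,\pi]$, and $g(\omega)=0$ whenever $|\sin\omega|\le\sin(\pi/4-\eps)$.
\item[(ii)] $\gamma:=\tau-\sum_jc_j\ge\frac8{15}\sqrt{\sin2\eps}$.
\item[(iii)] $\sum_{l_j>0}c_j\le1/\sqrt2$, \ $\sum_{l_j<0}c_j\le1-1/\sqrt2$, \ and \ $\sum_jc_jl_j^2\le4/\eps^2$.
\item[(iv)] $g(\omega)^2\le(4\sin^2\omega-2+4\eps)_+$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\sqrt{1-\zeta}=1-\sum_{j\ge1}b_j\zeta^j$ for $|\zeta|\le1$, using the principal root. The $b_j$ are positive. Evaluating at $\zeta=\pm1$ gives $\sum_jb_j=1$ and $\sum_{j\text{ odd}}b_j=1/\sqrt2$. Put
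\[
g_0(\omega)=\operatorname{Im}\Bigl(e^{\ii\omega}\sqrt{1+e^{-4\ii\omega}}\Bigr)=\sin\omega-\sum_{j\ge1}b_j\sin(l_j\omega).
\]
The number in parentheses has square $2\cos2\omega=2-4\sin^2\omega$, so it is real when $|\sin\omega|\le1/\sqrt2$. For $\omega\in(\pi/4,3\pi/4)$ it is purely imaginary, and its argument lies in $[\omega-\pi/4,\omega+\pi/4]\subset(0,\pi)$. Since $g_0$ is odd, we conclude that
\begin{equation}\label{eq:g0}
g_0(\omega)=\operatorname{sign}(\sin\omega)\sqrt{(4\sin^2\omega-2)_+}.
\end{equation}
Define
\[
g(\omega)=\int_{-\eps}^{\eps}g_0(\omega+v)\,\frac{\eps-|v|}{\eps^2}\,dv.
\]
This averaging multiplies $\sin(l\omega)$ by $\tau_l=\bigl(\frac{\sin(l\eps/2)}{l\eps/2}\bigr)^2$. So $g$ has the stated form, with $\tau=\tau_1$ and $c_j=b_j\tau_{l_j}$. Property (iii) follows from $0\le\tau_l\le\min\{1,4/(l\eps)^2\}$.

By \eqref{eq:g0}, $g_0$ is nonnegative on $[-\pi/4,5\pi/4]$ and vanishes within distance $\pi/4$ of $\pi\Z$. This gives (i). Property (iv) holds because $4\sin^2\omega$ is $4$-Lipschitz.

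Finally, $\gamma=\sqrt2\,g(\pi/4)$. For $0\le v\le\eps$ we have $g_0(\pi/4-v)=0$, and concavity of the sine gives $g_0(\pi/4+v)=\sqrt{2\sin2v}\ge\sqrt{2(v/\eps)\sin2\eps}$. Hence
\[
\gamma\ge2\sqrt{\sin2\eps}\int_0^1\sqrt r\,(1-r)\,dr=\tfrac8{15}\sqrt{\sin2\eps}.\qedhere
\]
\end{proof}

\begin{lemma}[Bound for an arbitrary stepsize]\label{lem:master}
Let $g$ and $\gamma$ be as in Lemma~\ref{lem:mult}, and put $\beta=\max_\omega|g(\omega)|\,(q-2|\sin\omega|)_+$. Then
\[
T\,\G_T(q)\le\frac{B(q)+2\beta T}{\gamma}+1+\frac q2,\qquad B(q):=1+\frac1{4\sqrt2}+(2+q)\Bigl(1-\frac1{\sqrt2}\Bigr).
\]
\end{lemma}

\begin{proof}
The function $g$ has the sign of $\sin\omega$, so Lemma~\ref{lem:fourier} gives $g\rho_w\le|g|\,(q-2|\sin\omega|)\norm{\hat w}^2\le\beta\norm{\hat w}^2$. The series for $g$ converges uniformly, and therefore
\[
\tau s(1)-\sum_jc_js(l_j)=\frac1{2\pi}\int_{-\pi}^\pi g\rho_w\,d\omega\le\beta\sum_{k=1}^N\norm{z_k}^2\le2\beta TD^2.
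\]
By Lemma~\ref{lem:lags} and Lemma~\ref{lem:mult}(iii), the left side is at least $\gamma P-B(q)D^2$. Insert the resulting bound on $P$ in Lemma~\ref{lem:gap}.
\end{proof}

\subsection{Proof of part (a)}

Let $q<\sqrt2$, and choose $\eps\in(0,\pi/4)$ with $2\sin(\pi/4-\eps)=q$. Then $\beta=0$ by Lemma~\ref{lem:mult}(i). Also $\sin2\eps=1-2\sin^2(\pi/4-\eps)=(2-q^2)/2$, so $\gamma\ge\frac{4\sqrt2}{15}\sqrt{2-q^2}$. Moreover,
\[
B(q)\le B(\sqrt2)=2+\frac1{4\sqrt2},\qquad \Bigl(1+\frac q2\Bigr)\sqrt{2-q^2}\le\sqrt2+\frac12 .
\]
Lemma~\ref{lem:master} now gives
\[
T\,\G_T(q)\sqrt{2-q^2}\le\frac{15}{4\sqrt2}\Bigl(2+\frac1{4\sqrt2}\Bigr)+\sqrt2+\frac12<8 .
\]
This proves part (a). \qed

\subsection{Proof of part (b)}

We use the same multiplier, but continue the trajectory by constants instead of zeros. This reduces the boundary terms when $q$ is small. In this subsection only, the iterates are not centered: $z_{2t}=(x^t,0)$ and $z_{2t+1}=(0,y^t)$ for $0\le t\le T$, so that $\norm{z_k}\le1$. Extend the sequence by $z_k=z_{k+2}$ for $k<0$ and $z_k=z_{k-2}$ for $k>N$. For all $k\in\Z$, put $d_k=z_{k+1}-z_{k-1}$ and $\nu_k=Kz_k-d_k$.

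For $1\le k\le N-1$, the vector $\nu_k$ is normal to the relevant simplex at $z_{k+1}$, and $\norm{d_k}\le q$ because projections are nonexpansive. For all other $k$ we have $d_k=0$ and $\norm{\nu_k}\le q$. For odd $l$, define the finite sum
\[
\tilde s(l)=\sum_{k\in\Z}\bigl\langle\nu_k,\ z_{k+l}-\tfrac12(z_{k+1}+z_{k-1})\bigr\rangle .
\]
Here $2\tilde s(1)=\sum_k\ip{\nu_k}{d_k}$ is the accumulated residual studied by \citet{nanfirst,source}.

\paragraph{Lag comparison.}
Consider $\tilde s(l)-\tilde s(1)=\sum_k\ip{\nu_k}{z_{k+l}-z_{k+1}}$. The terms with $1\le k\le N-1$ are nonpositive. A term with $k\le0$ vanishes unless $j=k+l$ lies in $[2,l]$. A term with $k\ge N$ vanishes unless $j=N-k-l$ lies in $[2,-l]$. In either case the term is at most $q^2\lfloor j/2\rfloor$. Summing over $j$ gives
\begin{equation}\label{eq:smalllag}
\tilde s(l)\le\tilde s(1)+q^2l^2/4 .
\end{equation}

\paragraph{Fourier representation.}
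The Laurent polynomial $\zeta^l-\frac{1+l}2\zeta-\frac{1-l}2\zeta^{-1}$ is odd and vanishes to second order at $1$, hence also at $-1$. It therefore equals $(\zeta-\zeta^{-1})^2Q_l(\zeta)$ for a real Laurent polynomial $Q_l$. Let $S$ be the shift $(Sd)_k=d_{k+1}$. Since $(S-S^{-1})z=d$ and $(S-S^{-1})\nu=\N d$, summation by parts and Lemma~\ref{lem:fourier} give
\begin{equation}\label{eq:smallfourier}
\tilde s(l)-l\tilde s(1)=-\sum_k\ip{(\N d)_k}{(Q_l(S)d)_k}=\frac1{2\pi}\int_{-\pi}^\pi\frac{\sin l\omega-l\sin\omega}{4\sin^2\omega}\,\rho_d(\omega)\,d\omega .
\end{equation}
By Taylor's theorem at $0$ and $\pm\pi$, the fraction is $O(l^2)$ uniformly in $\omega$.

Take $\eps=\pi/6$ in Lemma~\ref{lem:mult}. Since $q\le1/2<2\sin(\pi/12)$, we have $\beta=0$ and $g\rho_d\le0$. Since $g$ vanishes near $0$, we have $\tau-\sum_jc_jl_j=g'(0)=0$. The bound $\sum_jc_jl_j^2<\infty$ justifies this differentiation and allows us to sum \eqref{eq:smallfourier} with weights $-c_j$:
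\[
\tau\tilde s(1)-\sum_jc_j\tilde s(l_j)=\frac1{2\pi}\int_{-\pi}^\pi\frac{g\rho_d}{4\sin^2\omega}\,d\omega\le0 .
\]
With \eqref{eq:smalllag} this yields $\gamma\tilde s(1)\le q^2/\eps^2$. Here $\gamma>0.49$ and $\eps^2>0.27$, so $\tilde s(1)\le8q^2$.

\paragraph{From the residual to the gap.}
Let $u=(x,y)\in\X\times\Y$. For $1\le k\le N-1$, normality of $\nu_k$ and skew-symmetry of $K$ give
\begin{align*}
\ip{Kz_k}{u}&\le\ip{\nu_k}{z_{k+1}}+\ip{d_k}{u}\\
&=\tfrac12\ip{\nu_k}{d_k}+\tfrac12\bigl(\ip{Kz_k}{z_{k+1}}-\ip{Kz_{k-1}}{z_k}\bigr)-\tfrac12\bigl(\norm{z_{k+1}}^2-\norm{z_{k-1}}^2\bigr)+\ip{d_k}{u}.
\end{align*}
Sum over $k$, using that consecutive $z_k$ are orthogonal:
\[
\sum_{k=1}^{N-1}\ip{Kz_k}{u}\le\tilde s(1)+q+\tfrac12\norm{z_0+z_1-u}^2-\tfrac12\norm{z_{N-1}+z_N-u}^2\le8q^2+q+2 .
\]
Finally, $\eta\sum_{t=1}^T(y^\top Ax^t-(y^t)^\top Ax)=\sum_{k=2}^N\ip{Kz_k}{u}$ exceeds the left side by $\ip{K(z_N-z_1)}{u}\le2q$. This proves part (b). \qed

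\section{Worst-Case Bounds and Counterexamples}\label{app:sharp}

All implied constants in this appendix are absolute. We write $e_q=|\sqrt2-q|$. All examples use $\eta=1$.

\subsection{The upper bound in Theorem~\ref{thm:sharp}}

If $q<\sqrt2$ and $e_q\ge T^{-2/3}$, then $H_T(q)=e_q^{-1/2}/T$, and the bound follows from Theorem~\ref{thm:main}(a).

In all other cases, $r:=e_q+T^{-2/3}\le2H_T(q)$, so it suffices to show that $\G_T(q)=O(r)$. Apply Lemma~\ref{lem:master} with $\eps=\min\{r,\pi/4\}$. Suppose that $g(\omega)\ne0$ and $2|\sin\omega|<q$. Lemma~\ref{lem:mult}(i) gives $2|\sin\omega|\ge\sqrt2-2\eps$, so $q-2|\sin\omega|\le3r$. Also
\[
4\sin^2\omega-2=(2|\sin\omega|+\sqrt2)(2|\sin\omega|-\sqrt2)\le4\min\{e_q,2-\sqrt2\}\le4\eps,
\]
so $|g(\omega)|\le\sqrt{8\eps}$ by Lemma~\ref{lem:mult}(iv). Thus $\beta\le3r\sqrt{8\eps}$. Since $\gamma\ge0.6\sqrt\eps$ and $\eps\ge\frac\pi4T^{-2/3}$, we obtain
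\[
T\,\G_T(q)=O\bigl((1+e_q)T^{1/3}+rT\bigr)=O(rT),
\]
as required. \qed

\subsection{From a spectral measure to a game}

Let $\sigma$ be a finite positive measure on pairs $(\omega,\kappa)\in\R\times[-q,q]$, with total mass $\norm\sigma$. For $a\ge0$, define
\begin{equation}\label{eq:F}
F(l)=e^{-al}\int\bigl[(\kappa-2\cosh a\,\sin\omega)\sin l\omega+2\sinh a\,\cos\omega\cos l\omega\bigr]\,d\sigma .
\end{equation}

\begin{lemma}[Realization]\label{lem:realize}
Let $T_0\ge1$ be an integer. Suppose that $F(l)\le F(1)$ for all odd $l$ with $|l|\le2T_0$, and that $\theta:=e^{-4aT_0}F(1)$ lies in $(0,q]$. Then, for all $T\ge T_0$,
\[
T\,\G_T(q)\ge\frac{\theta T_0}{8\norm\sigma+1}.
\]
\end{lemma}

\begin{proof}
Regard $L^2(\sigma;\mathbb C)$ as a real Hilbert space. Put $z_k=e^{(-a+\ii\omega)k}$ and
\[
\nu_k=\ii\kappa z_k+z_{k-1}-z_{k+1}=\bigl[2\sinh a\,\cos\omega+\ii(\kappa-2\cosh a\,\sin\omega)\bigr]z_k .
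\]
Then $\ip{\nu_k}{z_{k+l}}=e^{-2ak}F(l)$. Hence, for $1\le k\le2T_0$ and $0\le j\le2T_0+1$ with $j-k$ odd,
\begin{equation}\label{eq:normal}
\ip{\nu_k}{z_j-z_{k+1}}\le0,\qquad \ip{\nu_k}{z_{k+1}}\ge\theta .
\end{equation}
Let $E$ be the real span of $z_0,\dots,z_{2T_0+1}$. The map $A_0v=\Pi_E(\ii\kappa v)$ on $E$ is skew-symmetric with norm at most $q$. In the finite-dimensional space $E\times\R$, let $o=(0,1)$ and define
\begin{gather*}
A(v,\xi)=(A_0v,-\theta\xi),\\
\X=\operatorname{conv}\bigl(\{o\}\cup\{(z_{2t},0)\}_{t=0}^{T_0}\bigr),\qquad
\Y=\operatorname{conv}\bigl(\{o\}\cup\{(z_{2t+1},1)\}_{t=0}^{T_0}\bigr).
\end{gather*}
Then $\norm A\le q$ and $D^2\le8\norm\sigma+1$.

We claim that $x^t=(z_{2t},0)$ and $y^t=(z_{2t+1},1)$, for $0\le t\le T_0$, are AltGDA iterates. Indeed,
\[
x^t-A^\top y^t-x^{t+1}=(\Pi_E\nu_{2t+1},\theta),\qquad y^t+Ax^{t+1}-y^{t+1}=(\Pi_E\nu_{2t+2},0).
\]
Testing against the points that generate $\X$ and $\Y$ and using \eqref{eq:normal}, we see that these vectors are normal at $x^{t+1}$ and $y^{t+1}$, respectively.

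Continue AltGDA up to time $T$, and let $\xi_t\in[0,1]$ be the last coordinate of $x^t$. Then $o^\top Ax^t-(y^t)^\top Ao=\theta(1-\xi_t)$. This is always nonnegative and equals $\theta$ for $t\le T_0$. Hence $T\Gap(\bar x^T,\bar y^T)\ge\theta T_0$.
\end{proof}

\subsection{Slow convergence near the threshold}

\begin{lemma}\label{lem:critical}
There are absolute constants $\eps_0,c>0$ such that $T\,\G_T(\sqrt2-\eps/8)\ge c\,\eps^{-1/2}$ whenever $0<\eps\le\eps_0$ and $T\ge\eps^{-3/2}$.
\end{lemma}

\begin{proof}
Throughout, $\eps$ is smaller than a suitable absolute constant. Define $q$, $a$ and $T_0$ by
\[
q=\sqrt2-\eps/8,\qquad 2\sinh a=1200\,\eps^{3/2},\qquad T_0=\lfloor\eps^{-3/2}/24000\rfloor .
\]
Then $a\le600\,\eps^{3/2}$ and $2aT_0\le1/20$. We apply Lemma~\ref{lem:realize} with $\sigma=\sigma_0+\sigma_1$. The measure $\sigma_0$ gives $F(l)\le F(1)$ up to a relative error $O(\sqrt\eps)$. The measure $\sigma_1$ and the damping $a$ remove that error.

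\paragraph{The main component.}
Let $Z$ be a standard normal variable, and put
\[
\lambda=\eps/4+\eps/Z^2,\qquad \omega=\pi/4-\lambda,\qquad \Omega=\{Z^2\ge\eps\}.
\]
Then $\Pr(\Omega^c)\le\sqrt\eps$. On $\Omega$ we have $\eps/4\le\lambda\le\pi/2$, so $\sqrt2\,\lambda\le\sqrt2-2\sin\omega\le2\lambda$. Since $\cosh a=1+O(\eps^3)$, it follows that
\[
\lambda/2\le q-2\cosh a\,\sin\omega\le3\lambda\qquad\text{on }\Omega .
\]
Let $\sigma_0$ be the law of $(\omega,q)$, restricted to $\Omega$ and weighted by $\sqrt2\,\eps/(q-2\cosh a\,\sin\omega)$. The weight is at most $2\sqrt2\,\eps/\lambda\le8\sqrt2$. It is at least $4\sqrt2/15$ on $\{|Z|\ge1\}$, an event of probability greater than $0.3$. Thus
\begin{equation}\label{eq:mass}
\tfrac1{10}\le\norm{\sigma_0}\le8\sqrt2,\qquad \int|\omega-\pi/4|\,d\sigma_0\le2\sqrt2\,\eps .
\end{equation}
The contribution of $\sigma_0$ to the sine term of the integral in \eqref{eq:F} is $\eps\varphi(l)$, where $\varphi(l)=\sqrt2\,\mathbb E[\sin(l\omega)\one_\Omega]$.

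The L\'evy distribution has Laplace transform $\mathbb E\,e^{-p/Z^2}=e^{-\sqrt{2p}}$ for $\operatorname{Re}p\ge0$. With $v=\sqrt{\eps|l|}$, this gives
\[
\Phi(l):=\mathbb E\,e^{-\ii l\lambda}=e^{-v}\,e^{-\ii\operatorname{sign}(l)(v+v^2/4)} .
\]
Up to an error of at most $\sqrt{2\eps}$, the value $\varphi(l)$ equals
\begin{equation}\label{eq:phi}
\sqrt2\sin(\pi l/4)\operatorname{Re}\Phi(l)+\sqrt2\cos(\pi l/4)\operatorname{Im}\Phi(l).
\end{equation}
For $l=1$ this is $1-2\sqrt\eps+O(\eps)$. For every odd $l$ it is at most
\[
|\operatorname{Re}\Phi(l)|+|\operatorname{Im}\Phi(l)|\le\frac{1+v+v^2/4}{1+v+v^2/2}\le1-\frac{u_l}{10},\qquad u_l:=\min\{\eps|l|,1\}.
\]
Consequently, for odd $l$,
\begin{equation}\label{eq:phibounds}
\varphi(1)\ge1-4\sqrt\eps,\qquad \varphi(l)\le1+2\sqrt\eps-u_l/10 .
\end{equation}

\paragraph{The correction.}
Let $\chi(l)=\frac{\sin(\pi l/16)}{\pi l/16}$, with $\chi(0)=1$, and put
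\[
\psi(l)=\chi(l-1)\sin\frac{\pi(l+1)}8+\chi(l+1)\sin\frac{\pi(l-1)}8 .
\]
Then $|\psi|\le2$. For $l=1+8j$ we have $\psi(l)=(-1)^j\chi(8j)/\sqrt2$. Hence
\begin{equation}\label{eq:psi}
\psi(1)-\psi(l)\ge(1-2/\pi)/\sqrt2>1/4\qquad\text{for } l\equiv1\ (\mathrm{mod}\ 8),\ l\ne1 .
\end{equation}
The function $\chi$ is the Fourier transform of the uniform distribution on $[-\pi/16,\pi/16]$. So $\psi$ is the Fourier transform of a complex measure on $[-3\pi/16,3\pi/16]$ of total variation at most $2$. Because $\psi$ is real and odd, $\psi(l)=\int\sin(l\omega)\,d\mu$ for a real signed measure $\mu$ on that interval, also of total variation at most $2$.

Let $\sigma_1$ be the image of $280\,\eps^{3/2}|\mu|$ under the map $\omega\mapsto(\omega,\kappa)$, where $\kappa=2\cosh a\,\sin\omega\pm\frac1{10}$ and the sign is that of $d\mu/d|\mu|$. Since $2\sin(3\pi/16)<1.12$, we have $|\kappa|\le q$. Also $\norm\sigma\le12$, and
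\begin{equation}\label{eq:Fsplit}
e^{al}F(l)/\eps=\varphi(l)+\sqrt\eps\,\bigl[28\,\psi(l)+1200\,\Gamma(l)\bigr],\qquad \Gamma(l):=\int\cos\omega\cos l\omega\,d\sigma .
\end{equation}
Here $|\Gamma|\le12$, and \eqref{eq:mass} gives $\Gamma(l)=\frac{\norm{\sigma_0}}{\sqrt2}\cos\frac{\pi l}4+O(\eps|l|)$ for odd $l$. In particular, $F(1)/\eps=1+O(\sqrt\eps)$.

\paragraph{Short lags.}
Let $l$ be odd with $|l|\le\eps^{-3/4}$. Then $e^{al}=1+O(\eps^{3/4})$, so
\[
F(l)/\eps=\varphi(l)+\sqrt\eps\,\bigl[28\,\psi(l)\pm600\norm{\sigma_0}\bigr]+O(\eps^{3/4}),
\]
with the plus sign exactly when $l\equiv\pm1\pmod8$. By \eqref{eq:phibounds}, $\varphi(1)-\varphi(l)\ge-6\sqrt\eps$. There are three cases.
\begin{itemize}
\item If $l\equiv1\pmod 8$ and $l\ne1$, then \eqref{eq:psi} gives $(F(1)-F(l))/\eps\ge(-6+7)\sqrt\eps-O(\eps^{3/4})>0$.
\item If $l\equiv3\pmod 8$, then \eqref{eq:mass} gives $(F(1)-F(l))/\eps\ge(-6-112+120)\sqrt\eps-O(\eps^{3/4})>0$.
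\item If $l\equiv5$ or $7\pmod 8$, then \eqref{eq:phi} gives $F(l)/\eps=-1+O(\eps^{1/8})<F(1)/\eps$.
\end{itemize}

\paragraph{Long lags.}
Let $l$ be odd with $\eps^{-3/4}<|l|\le2T_0$, so that $u_l\ge\eps^{1/4}$. We have $a|l|\le u_l/20$. This follows from $a\le\eps/20$ when $\eps|l|\le1$, and from $2aT_0\le1/20$ otherwise. By \eqref{eq:phibounds} and \eqref{eq:Fsplit},
\[
F(l)/\eps\le e^{u_l/20}(1-u_l/10)+O(\sqrt\eps)\le1-\eps^{1/4}/40+O(\sqrt\eps)<F(1)/\eps .
\]

The hypotheses of Lemma~\ref{lem:realize} therefore hold, with $\eps/2\le\theta\le2\eps$. We conclude that $T\,\G_T(q)\ge\eps T_0/194$.
\end{proof}

\subsection{The lower bound in Theorem~\ref{thm:sharp}}

It suffices to bound $\G_T(q)$ below by a constant multiple of each summand of $H_T(q)$.

For $q>\sqrt2$, use Lemma~\ref{lem:realize} with $a=0$, $T_0=T$, and $\sigma$ a unit mass at $(\pi/4,q)$. Then $F(l)=(q-\sqrt2)\sin(\pi l/4)$, and we obtain $\G_T(q)\ge(q-\sqrt2)/(9\sqrt2)$.

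For the other summand, let $q>0$ and put $\eps=\max\{8e_q,T^{-2/3}\}$. Then $\min\{e_q^{-1/2},T^{1/3}\}\le\sqrt{8/\eps}$. If $\eps\le\eps_0$, Lemma~\ref{lem:critical} and monotonicity in $q$ give the claim, because $q\ge\sqrt2-\eps/8$ and $T\ge\eps^{-3/2}$. If $\eps>\eps_0$, it is enough to show that $\G_T(q)\ge1/(4T)$. Take $A=q$, $\X=[0,1]$, $\Y=\{1/(2qT)\}$ and $x^0=1$. Then $D=1$ and $x^t=1-t/(2T)\ge1/2$ for $t\le T$, so the gap is $\bar x^T/(2T)\ge1/(4T)$. \qed

\subsection{Proof of Theorem~\ref{thm:simplex}}

We construct a circulant game in which each strategy is shifted cyclically at every iteration. We then add one action that is better on average but is never played.

\paragraph{The matrix.}
Choose a multiple $M\ge8$ of $4$ with $2\sin(\pi/4+\pi/M)<q$. For $1\le p\le M-1$, put $\omega_p=\pi p/M$. Let $b_p=1/2$ for $p\in\{M/4,3M/4\}$, let $b_p=1/4$ for $p\in\{M/4\pm1,3M/4\pm1\}$, and let $b_p=0$ otherwise. For a small $\xi>0$, set
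\[
\kappa_p=\begin{cases}2\sin\omega_p+\xi/b_p,&b_p>0,\\0,&b_p=0,\end{cases}
\]
and define two odd functions on $\Z/2M\Z$:
\[
\alpha(l)=\frac1M\sum_{p=1}^{M-1}\kappa_p\sin(\omega_pl),\qquad W(l)=\sum_{p=1}^{M-1}\frac{\sin(\omega_pl)}{\kappa_p-2\sin\omega_p}.
\]
Since $\kappa_{M-p}=\kappa_p$, the function $\alpha$ vanishes at even $l$. Orthogonality gives $\sum_l\alpha(l)\sin(\omega_pl)=\kappa_p$. Hence the operator $(Kz)(j)=\sum_l\alpha(l)z(j-l)$ on $\R^{\Z/2M\Z}$ is skew-symmetric, exchanges the even and odd coordinates, annihilates constants, and has norm $\max_p\kappa_p$. Let $A_0$ be its $M\times M$ block with odd rows and even columns. The opposite block is $-A_0^\top$.

\paragraph{The orbit.}
For odd $l$,
\[
\lim_{\xi\to0}\xi W(l)=\sum_pb_p\sin(\omega_pl)=\sin(\pi l/4)\bigl(1+\cos(\pi l/M)\bigr).
\]
Among odd residues, this limit has its unique maximum at $l=1$, and the maximum is positive. Put $c=1/(MW(1))$. We can therefore fix $\xi$ so small that
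\[
c>0,\qquad c\sqrt M\le q,\qquad \norm{A_0}\le q,\qquad W(l)\le W(1)\ \text{ for all odd } l .
\]
Define $z_k(j)=c\,(W(1)-W(k-j+1))$ for $j\equiv k\pmod2$, and $z_k(j)=0$ otherwise. Since $W$ sums to zero over the odd residues, $z_k$ is a probability vector. Also $z_k(k)=0$.

Let $j\equiv k+1\pmod2$, so that $r=k+1-j$ is even. Then
\begin{align*}
(z_{k-1}+Kz_k-z_{k+1})(j)&=c\Bigl[W(r+1)-W(r-1)-\sum_l\alpha(l)W(r+l)\Bigr]\\
&=-c\sum_{p=1}^{M-1}\cos(\omega_pr)=\begin{cases}c-cM,&j\equiv k+1\pmod{2M},\\ c,&\text{otherwise.}\end{cases}
\end{align*}
This vector is constant except for a smaller entry at a coordinate where $z_{k+1}$ vanishes. It is therefore normal to the simplex at $z_{k+1}$. Restricting each vector to the coordinates of its parity, we find that $x^t=z_{2t}$, $y^t=z_{2t+1}$ is an AltGDA trajectory for $A_0$.

\paragraph{The unused action.}
Let $A=[\,A_0\mid-c\one\,]$. Since $A_0^\top\one=0$, we have $\norm A=\max\{\norm{A_0},c\sqrt M\}\le q$. Append a zero coordinate to each $x^t$. The new coordinate of $x^t-A^\top y^t-x^{t+1}$ equals $c$, so this vector is still normal at $x^{t+1}$. The $y$-updates are unchanged, and we have an AltGDA trajectory for $A$. Let $y$ be the uniform strategy and $x$ the new pure action. For every $T$,
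\[
\Gap(\bar x^T,\bar y^T)\ge y^\top A\bar x^T-(\bar y^T)^\top Ax=0-(-c)=c>0 .
\]
This proves the theorem. \qed

\section{Infeasibility of the Lyapunov LMI}\label{app:lmi}

\begin{proof}[Proof of Proposition~\ref{prop:lmi}]
Suppose that the LMI of \citet[Appendix~B.2]{source} has a feasible point. Take any matrix with $\norm A\le1$, any comparator $(x^\star,y^\star)$, and any two-sided sequences $x^t,y^t$, which need not arise from projections. Define
\[
\bar\delta^{t}=x^{t-1}-\eta A^\top y^{t-1}-x^{t},\qquad \underline\delta^{t}=y^{t-1}+\eta Ax^{t}-y^{t}.
\]
Add the LMI identities for the conditions called $C_1$ and $C_3$ there, and take traces against the Gram matrices of these data on the window starting at $0$. The auxiliary matrices cancel. The terms for the operator equalities cancel as well, and the semidefinite terms have the correct sign, because this uses only $\norm A\le1$. What remains is
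\begin{equation}\label{eq:lmi}
\mathcal V_1-\mathcal V_0+(y^\star)^\top Ax^0-(y^0)^\top Ax^\star\le\sum_{r,t}\Bigl(\lambda^x_{rt}\ip{\bar\delta^t}{x^r-x^t}+\lambda^y_{rt}\ip{\underline\delta^t}{y^r-y^t}\Bigr).
\end{equation}
The sum is over $t\in\{0,\dots,h+2\}$ and $r\in\{\star,0,\dots,h+2\}\setminus\{t\}$. The multipliers are nonnegative and do not depend on the data. The potential $\mathcal V_k$ is a fixed linear function of the Gram matrices of the window starting at $k$, including the comparator.

Identify $\R^2$ with $\mathbb C$. Take $x^t=e^{2\ii t\omega}$, $y^t=e^{\ii(2t+1)\omega}$ and $x^\star=y^\star=0$, and let $\eta A$ be multiplication by $\ii\kappa$, where $|\kappa|\le\eta$. A time shift rotates all the data, so $\mathcal V_1=\mathcal V_0$. With $\lambda_{rt}=\lambda^x_{rt}+\lambda^y_{rt}$, inequality \eqref{eq:lmi} becomes $(\kappa-2\sin\omega)\,p(\omega)\le0$, where
\[
p(\omega)=\sum_t\lambda_{\star t}\sin\omega+\sum_t\sum_{r\notin\{\star,t\}}\lambda_{rt}\bigl(\sin\omega-\sin((2r-2t+1)\omega)\bigr).
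\]
When $2|\sin\omega|<\eta$, the factor $\kappa-2\sin\omega$ can be given either sign. So the trigonometric polynomial $p$ vanishes on an interval, and hence identically. Its coefficient of $\sin\omega$ is the sum of all the $\lambda_{rt}$, with those having $r=t-1$ counted twice. Therefore every multiplier in \eqref{eq:lmi} is zero.

Now take the scalar data $A=1$, $x^t=1$, $y^t=0$, $x^\star=0$ and $y^\star=1$. Again $\mathcal V_1=\mathcal V_0$, and \eqref{eq:lmi} reads $1\le0$, a contradiction.
\end{proof}

\end{document}
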